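# Logarithmically Enhanced Saturation of Imbalanced Quantum Droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-component quantum droplet lowers its energy by absorbing excess atoms of one component, up to a saturation limit. Analytic results for this limit treat the droplet as a uniform liquid and give a relative imbalance of order $|\delta g|/g$, where $\delta g$ is the residual attraction and $g$ the intraspecies coupling. This work determines the saturation of finite droplets in the limit $|\delta g|/g\to0$ of the extended Gross–Pitaevskii energy. The excess atoms uniformly fill a ball that reaches far into the droplet's exponential tail. At fixed dimensionless size, the saturation imbalance is therefore of order $(|\delta g|/g)\ln^3(g/|\delta g|)$. Matching upper and lower bounds give the volume and surface terms of the imbalance energy, for arbitrary masses and intraspecies scattering lengths. A second result gives the crossover to the flat-top formula for symmetric mixtures.

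## I. INTRODUCTION

A mixture of two Bose–Einstein condensates is unstable at mean-field level when $\delta g=g_{12}+\sqrt{g_{11}g_{22}}$ is negative. Petrov [1] showed that the Lee–Huang–Yang (LHY) energy [2] halts the collapse and produces a self-bound liquid. Such droplets have been observed in homonuclear [3,4] and heteronuclear [5] mixtures. Their usual description locks the two densities to a fixed ratio, which is justified when $|\delta g|$ is small compared with the intraspecies couplings.

Locking is not perfect, and a droplet can absorb some excess of either component. Petrov [1] compared the binding energy of the excess with the cost of spreading it over the droplet, and estimated $\delta N/N\sim|\delta g|/g$. Flynn, Parisi, Billam and Parker [6] made this quantitative for a symmetric mixture. With $\eta=a_{12}/\sqrt{a_{11}a_{22}}$, their flat-top ansatz saturates at

$$\frac{\delta N}{N_2}=2(\eta-2)+\sqrt{(\eta-1)(4\eta-14)}\simeq\frac{|1+\eta|}{6}.\tag{1}$$

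They also found numerically that imbalance can destabilise the breathing mode. The allowed density ratios of the uniform liquid have been studied for more general mixtures [7–10]. Finite imbalanced droplets have been treated numerically or with trial functions, in three dimensions [6,11,12] and in lower dimensions [13,14].

This work gives an analytic saturation law for finite droplets. The energy balance is that of Ref. [1], but the volume entering it is not the volume of the liquid. Excess atoms can be stored wherever the density exceeds a fraction $\sim|\delta g|/g$ of its bulk value. This region grows without bound, relative to the droplet, as $\delta g\to0$. Equation (1) then underestimates the capacity by a diverging factor.

Section II sets out the model and Sec. III states the results for ground states. Section IV applies them to the breathing mode, and Sec. V discusses their scope. The proofs are given in the Appendices.

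## II. THE MODEL

The energy of the mixture is [1,6]

$$E=\int\Big[\sum_i\frac{\hbar^2|\nabla\Psi_i|^2}{2m_i}+\frac{g_{11}}2\Big(n_1-\sqrt{\tfrac{g_{22}}{g_{11}}}\,n_2\Big)^2+\delta g\,n_1n_2+\mathcal E_{\rm LHY}\Big]d^3r,$$

where $n_i=|\Psi_i|^2$ and $g_{ii}=4\pi\hbar^2a_{ii}/m_i$. As in Ref. [6], $\mathcal E_{\rm LHY}(n_1,n_2)$ is evaluated at $g_{12}^2=g_{11}g_{22}$. Component 1 is the majority, with excess $\delta N_1=N_1-\sqrt{g_{22}/g_{11}}\,N_2\ge0$.

Let $n_i^{(0)}$ be the equilibrium densities of the locked liquid, and define

$$\nu=\sum_i\frac{n_i^{(0)}}{m_i},\qquad p_i=\frac{n_i^{(0)}}{m_i\nu},\qquad\lambda=\frac{p_1}{p_2}=\sqrt{\frac{m_2a_{22}}{m_1a_{11}}},\qquad\xi^2=\frac{3\hbar^2\nu}{2|\delta g|n_1^{(0)}n_2^{(0)}}.$$

Lengths are measured in units of $\xi$ and energies in units of $\hbar^2\nu\xi$. Phase gradients only raise the energy, so it suffices to use the non-negative fields $\chi_i=|\Psi_i|/\sqrt{m_i\nu}$. With $\chi=(\chi_1,\chi_2)$, $\rho=|\chi|^2$ and the excess density $q=\chi_1^2-\lambda\chi_2^2$,

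$$E[\chi]=\int\Big[\frac12|\nabla\chi|^2+U+\frac{q^2}{2\varepsilon}\Big],\qquad U=-\frac{3\chi_1^2\chi_2^2}{2p_1p_2}+G(\chi_1^2,\chi_2^2),\tag{2}$$

$$\varepsilon=\frac{2p_1^2}{3}\frac{|\delta g|}{\sqrt{g_{11}g_{22}}},\qquad L=\ln\frac1\varepsilon .$$

The LHY term $G$ does not depend on $\varepsilon$. It is homogeneous of degree $5/2$, continuously differentiable, positive away from the origin, and satisfies $G(p_1,p_2)=1$ (Appendix A). No other property of $G$ is used. The symmetric mixture of Ref. [6] has $\lambda=1$, $G=\rho^{5/2}$ and $\varepsilon=|1+\eta|/6$.

The atom numbers are fixed by

$$\int\chi_2^2=p_2\tilde N,\qquad\int q=Q,\qquad\delta N_1=\frac{\xi\,Q}{4\pi a_{11}\varepsilon},\tag{3}$$

where $\tilde N$ is Petrov's size parameter for the balanced droplet with the same $N_2$. The infimum of Eq. (2) under these constraints is denoted $E(Q)$. No spherical symmetry is assumed. The function $E(Q)$ is non-increasing, because additional atoms can be placed in a distant dilute cloud at arbitrarily small cost.

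On the locked line $\chi=\phi\,\mathbf e$, with $\mathbf e=(\sqrt{p_1},\sqrt{p_2})$, Eq. (2) becomes

$$E_P[\phi]=\int\Big[\frac12|\nabla\phi|^2-\frac32\phi^4+\phi^5\Big].$$

Its infimum $E_0(\tilde N)$ at $\int\phi^2=\tilde N$ is negative for $\tilde N>\tilde N_c\approx22.5$ [1]. A minimiser $\phi_0$ is then radial and decreasing. Writing its chemical potential as $\mu=-\kappa^2/2$, it satisfies

$$\phi_0\sim Ae^{-\kappa r}/r,\qquad\phi_0'/\phi_0\to-\kappa\qquad(r\to\infty).\tag{4}$$

A size $\tilde N>\tilde N_c$ will be called *regular* if the minimiser is unique up to translation and $d\tilde N/d\kappa\ne0$ there. All but at most finitely many sizes are regular. This follows from the results of Lewin and Rota Nodari [15], recalled in Appendix A.

## III. GROUND STATES

### A. Droplets of fixed size

Define the radius $R$ at which the balanced density has fallen to order $\varepsilon$, and the associated volume and excess, by

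$$\phi_0(R)^2=\varepsilon\kappa^2,\qquad V=\frac{4\pi}3R^3,\qquad Q_0=\frac12\varepsilon\kappa^2V .$$

By Eq. (4), $2\kappa R=L-2\ln L+2\ln(2A)+o(1)$.

**Theorem 1.** *Fix $\lambda$, $G$ and a regular size $\tilde N$. Let $Q=sQ_0$ and $x=\min(s,1)$. As $\varepsilon\to0$, $E(0)=E_0(\tilde N)+O(\varepsilon)$ and*

$$E(Q)=E_0(\tilde N)-\frac{\varepsilon\kappa^4}{8}\Big[x(2-x)\,V+x^2\,\ell(x)\,\frac{4\pi R^2}{\kappa}\Big]+o(\varepsilon R^2).\tag{5}$$

*This holds for each $s\in(0,1]$, and uniformly for all $s\ge1$. The function $\ell$ is defined in Eq. (9) below and depends on the mixture only through $\lambda$.*

*Every state with energy $E(Q)+O(\varepsilon R^2)$ satisfies, after a translation,*

$$\int\Big(\frac q\varepsilon-\frac{x\kappa^2}2\,\mathbb 1_{r<R}\Big)^2=O(R^2).\tag{6}$$

*If such a state is stationary, its majority chemical potential, in units of $\hbar^2/(m_1\xi^2)$, is*

$$\mu_1=-\tfrac12\kappa^2(1-x)+O(R^{-1/2}).\tag{7}$$

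The proof is in Appendices B and C. To leading order the energy follows a parabola down to its minimum at $Q_0$, and is flat thereafter. By Eq. (6), the excess fills the ball $r<R$ uniformly. That ball holds $Q_0[1+O(R^{-1/2})]$ for every $Q\geq Q_0$, so $Q_0$ is the saturation imbalance. With $\kappa$ and $R$ restored to physical units, Eq. (3) gives

$$\boxed{\;\delta N_1^{\rm sat}=\frac{\kappa^2R^3}{6a_{11}}\sim\frac{\ln^3(1/\varepsilon)}{48\,\kappa\,a_{11}}\;}\tag{8}$$

and the saturated excess density is $\kappa^2/(8\pi a_{11})$. The masses and the LHY term enter only through the tail of the balanced droplet.

In the dimensionless units,

$$\frac{\delta N_1^{\rm sat}}{N_1}\sim\frac{\pi}{12\,p_1\kappa\tilde N}\;\varepsilon L^3 .$$

This exceeds Eq. (1) by a factor of order $L^3/\tilde N$.

### B. The edge layer

The surface term in Eq. (5) comes from the layer around $r=R$ in which the components unlock. Let $z=\kappa(r-R)$ and $\chi=\kappa\sqrt\varepsilon\,f(z)$, and write

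$$f=e^{-z}\mathbf e+d,\qquad M=f_1^2-\lambda f_2^2 .$$

The edge energy is

$$\mathcal J[f]=\int_{-\infty}^{\infty}\Big[\frac{|d'|^2+|d|^2+M^2-xM}{2}+\frac{x^2}8\mathbb 1_{z<0}\Big]dz,$$

and $\ell$ is defined by

$$J(x)=\inf_{f_1,f_2\ge0}\mathcal J[f]=-\frac{x^2}8\,\ell(x).\tag{9}$$

The surface term amounts to moving the boundary of the ball outwards by $\ell(x)/\kappa$.

**Proposition 2.** *Let $\gamma_E=0.577\ldots$ be Euler's constant. For every $\lambda$,*

$$\ell(x)=\gamma_E+\tfrac12\ln\lambda+O(x)\qquad(x\to0).$$

*For $\lambda=1$, $\ell(x)\ge\gamma_E$ for all $x\in(0,1]$, and at saturation*

$$\gamma_E\le\ell(1)\le\tfrac12+\tfrac12\ln[16(\sqrt2-1)]<1.45 .$$

Appendix D proves this by solving the linearised layer exactly. Its excess density is $M=\frac x2[1-yK_1(y)]$, where $y=2\sqrt\lambda\,e^{-z}$ and $K_1$ is a modified Bessel function.

### C. Crossover to the flat-top limit

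Theorem 1 keeps $\tilde N$ fixed, whereas the flat-top ansatz sends $\tilde N\to\infty$ first. The next result connects the two. Let

$$R_d=\Big(\frac{3\tilde N}{4\pi}\Big)^{1/3},\qquad R_*=R_d+\frac L2,\qquad V_*=\frac{4\pi}3R_*^3 .$$

**Theorem 3.** *In the symmetric mixture, let $\tilde N\to\infty$ and $\varepsilon\to0$ at arbitrary relative rates. For $Q=s\varepsilon V_*/2$, with $s>0$ fixed and $x=\min(s,1)$,*

$$E(Q)=E_0(\tilde N)-\frac{\varepsilon V_*}8\,[x(2-x)+o(1)].$$

The proof is in Appendix E. To leading order, saturation therefore occurs at

$$\frac{\delta N_1^{\rm sat}}{N_2}\simeq\frac{|1+\eta|}{6}\Big(1+\frac{L}{2R_d}\Big)^3.\tag{10}$$

Thus Eq. (1) is asymptotically correct if and only if $\tilde N\gg L^3$.

As an illustration, the droplet of Ref. [6] with $\tilde N\approx1502$ and $\eta=-1.2$ has $R_d\approx7.1$ and $L\approx3.4$. The cubic factor in Eq. (10) is then about $1.9$. This evaluates an asymptotic formula at finite parameters and carries no error bound.

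## IV. BREATHING MODE

Reference [6] found numerically that the breathing frequency $\omega$ of a symmetric droplet depends only weakly on imbalance. It also found that the mode decays once $\omega>-\mu_1$.

Equation (7) determines this emission threshold. Taking the two numerical observations as given, a mode with $\omega<|\mu|$ in the balanced droplet begins to evaporate at

$$\delta N_1^{c}\simeq\Big(1-\frac{\omega}{|\mu|}\Big)\,\delta N_1^{\rm sat}.\tag{11}$$

The range of imbalance with an undamped breathing mode is then enlarged by the same factor as the capacity. Equation (7) is proved here, but Eq. (11) is conditional on those observations.

## V. DISCUSSION AND CONCLUSIONS

The capacity of a finite droplet for excess atoms is set by its tail. Equation (5) gives the volume and surface terms of the imbalance energy for general mixtures, and Eq. (8) gives the saturation number. Equation (10) identifies the flat-top result as the limiting case $\tilde N\gg\ln^3(1/\varepsilon)$.

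These are statements about the extended Gross–Pitaevskii functional as $|\delta g|/g\to0$, the regime in which that functional is derived. The expansion parameter $1/R$ is only logarithmically small, so corrections may be substantial in experiments. The function $\ell$ has been found in closed form only as $x\to0$.

Saturation here means that atoms beyond $Q_0$, however many, lower the energy by only $o(\varepsilon R^2)$. This does not exclude a very weakly bound halo, such as occurs for repulsive bosons in a fixed short-range well [16].

## APPENDIX A: PRELIMINARIES

Throughout, $c$ and $C$ are positive constants independent of $\varepsilon$. The symbol $\|\cdot\|_p$ is the $L^p$ norm, with $p=2$ if omitted.

**The LHY term.** For equal masses, $G\propto(a_{11}n_1+a_{22}n_2)^{5/2}$ and the stated properties are evident. In general, put $T_i=\hbar^2k^2/2m_i$ and $A_i=g_{ii}n_i$. At $g_{12}^2=g_{11}g_{22}$, the sum $\Sigma$ of the two Bogoliubov energies obeys

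$$\Sigma^2=T_1^2+T_2^2+2(T_1A_1+T_2A_2)+2T_1T_2\sqrt{1+2A_1/T_1+2A_2/T_2}.$$

The LHY energy is half the momentum integral of $\Sigma$ minus its second-order Taylor polynomial in $(A_1,A_2)$. This remainder is smooth on the closed quadrant. It and its $A_i$-derivatives are $O(k^{-2})$ at small $k$ and $O(k^{-4})$ at large $k$, so $G$ is $C^1$. Along each ray in the quadrant, $\Sigma$ is a composition of Bernstein functions and has positive third derivative. Hence $G>0$.

**The balanced droplet.** After rescaling, the equation for $\phi_0$ is the double-power equation of Ref. [15] with exponents 3 and 4 in three dimensions. That work proves the following.

1. For each $\kappa\in(0,1)$ there is one positive decaying solution up to translation, and there is none for $\kappa\geq1$.
2. The kernel of $H=-\frac12\nabla^2+\frac12\kappa^2+P$, with $P=-9\phi_0^2+10\phi_0^3$, is spanned by the $\partial_j\phi_0$.
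3. The norm $\tilde N(\kappa)$ is real-analytic, and its derivative is non-zero near both ends of the interval.
4. Minimisers are unique except at finitely many values of $\tilde N$.

Items 3 and 4 show that only finitely many sizes can fail to be regular.

For $\tilde N>\tilde N_c$, scaling gives strict subadditivity of $E_0$. Minimising sequences therefore converge in $H^1$, up to translations and subsequences [17].

For regular $\tilde N$, Weinstein's argument [18] gives

$$\langle g,Hg\rangle\ge c\|g\|_{H^1}^2-C\langle\phi_0,g\rangle^2-C\sum_j\langle\partial_j\phi_0,g\rangle^2 .\tag{A1}$$

Indeed, minimality gives $H\ge0$ on $\phi_0^\perp$. A null vector of this form, orthogonal also to the $\partial_j\phi_0$, would satisfy $Hg\propto\phi_0$ with a non-zero coefficient. That would force $d\tilde N/d\kappa=0$. Since the essential spectrum starts at $\kappa^2/2$, there is a gap.

**Expansion of the energy.** Let $\mathbf e_\perp=(\sqrt{p_2},-\sqrt{p_1})$ and write

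$$\chi=u\,\mathbf e+v\,\mathbf e_\perp=\phi_0\mathbf e+D,\qquad w=u-\phi_0 .$$

Then

$$q=\frac{v\,(\chi_1+\sqrt\lambda\chi_2)}{\sqrt{p_2}}=2\sqrt\lambda\,\phi_0v+D_1^2-\lambda D_2^2,\qquad w=\frac{D_2}{\sqrt{p_2}}+\sqrt\lambda\,v .$$

Because $\chi_i\ge0$, the first identity gives $v^2\le|v||\chi|\le C|q|$. Consequently

$$|U+\tfrac32u^4-u^5|\le C(\rho+\rho^{3/2})|q|.$$

Suppose that $\|\nabla\chi\|$, $\|\chi_2\|$ and $\|q\|$ are bounded. Then $\rho=\chi_2^2/p_2+q$ and $\rho^{3/2}$ are bounded in $L^2$, and

$$E[\chi]=E_P[u]+\tfrac12\|\nabla v\|^2+\frac{\|q\|^2}{2\varepsilon}+O(\|q\|).\tag{A2}$$

Set $h=x\kappa^2/2$ and define

$$\mathcal F=E[\chi]-E_0(\tilde N)+(\tfrac12\kappa^2-h)Q+\tfrac12\varepsilon h^2V .$$

Equation (5) is equivalent to

$$\inf\mathcal F=4\pi R^2\varepsilon\kappa^3J(x)+o(\varepsilon R^2).$$

Use $\int\rho=\tilde N+Q$ and expand $E_P[u]+\frac12\kappa^2\|u\|^2$ about its critical point $\phi_0$. This gives

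$$\mathcal F=\int\Big[\frac{|\nabla D|^2+\kappa^2|D|^2}2+Pw^2+\frac{q^2}{2\varepsilon}-hq\Big]+\frac{\varepsilon h^2V}2+O(\|\nabla D\|^3+\|q\|).\tag{A3}$$

The Taylor remainder is at most $C\int(\phi_0|w|^3+w^4+|w|^5)$. The first and last terms are $O(\|\nabla D\|^3)$ by the Hölder and Sobolev inequalities. For the middle term,

$$\|w\|_4^4\le C\|D_2\|\,\|\nabla D_2\|^3+C\|q\|^2 .$$

No bound on $\|D_1\|$ has been used. This is what allows arbitrarily large $Q$.

**The edge integrand.** Consider a general background, $f=b(z)\mathbf e+d$, and let $d_\perp=d\cdot\mathbf e_\perp$. For $z<0$ the integrand of $\mathcal J$ is

$$\tfrac12\big[|d'|^2+|d|^2+(M-x/2)^2\big]\geq0.$$

For $z>0$ it is

$$\tfrac12\big[|d'|^2+(1-x)d_1^2+(1+\lambda x)d_2^2+M^2\big]-x\sqrt\lambda\,b\,d_\perp .\tag{A4}$$

Since $d_\perp^2\le C|M|$, the modulus of the last term is at most $M^2/4+Cb^{4/3}$. Hence $\mathcal J$ is well defined and bounded below.

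## APPENDIX B: UPPER BOUND

By monotonicity of $E(Q)$, it suffices to take $s\le1$. Then $Q=\varepsilon hV$.

**1. Truncating the edge profile.** Define

$$d^{\rm in}=\frac{x\,e^{z}}{4\sqrt\lambda}\,\mathbf e_\perp ,$$

for which $M=x/2+O(e^{2z})$. The infimum $J$ can be approached by profiles with $d=d^{\rm in}$ for $z\le-t$ and $d=0$ for $z\ge t$, for some large $t$. To see this, take any profile with finite $\mathcal J$.

On the right, Eq. (A4) gives $d',d_2,M\in L^2(0,\infty)$, and hence $d\in L^4(0,\infty)$. Cutting off $d$ on $[t/2,t]$ adds a gradient term of squared norm $O(t^{-3/2}\|d\|_4^2)$. The other terms converge by dominated convergence.

On the left, $d\in H^1(-\infty,0)$ and $M-x/2\in L^2(-\infty,0)$. Interpolate linearly between $d^{\rm in}$ and $d$ on $[-t,-t+1]$. Since $M$ is a quadratic form,

$$M(\theta f+(1-\theta)f^{\rm in})=\theta M(f)+(1-\theta)M(f^{\rm in})-\theta(1-\theta)M(d-d^{\rm in}).$$

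The cost therefore vanishes as $t\to\infty$. Both operations preserve $f_i\geq0$.

**2. The trial state.** Fix such a profile. For $\sigma\in[\frac12,2]$, set

$$\chi=\tau\,\kappa\sqrt{\sigma\varepsilon}\,f(z(r)),\qquad z(r)=\ln\frac{\kappa\sqrt{\sigma\varepsilon}}{\phi_0(r)} .$$

For $\tau=1$ this gives exactly $D=\kappa\sqrt{\sigma\varepsilon}\,d$ and $q=\sigma\varepsilon\kappa^2M$.

Let $g(z)$ be integrable, zero for $z\ge t$, and $O(e^{2z})$ for $z\le-t$. By Eq. (4), $dz/dr$ is bounded and tends to $\kappa$, and any fixed ball contributes only $O(\varepsilon)$ to the integral of $g$. Dominated convergence then gives

$$\int g(z(r))\,d^3r=\frac{4\pi R^2}{\kappa}\Big[\int g\,dz+o(1)\Big].\tag{B1}$$

Thus, at $\tau=1$,

$$\int q=\sigma\varepsilon hV+O(\varepsilon R^2),\qquad\int\chi_2^2=p_2\tilde N+O(\varepsilon R^3).$$

The constraint on $\chi_2$ is met by some $\tau=1+O(\varepsilon R^3)$. By the intermediate value theorem, the constraint on $q$ is then met by some $\sigma=1+O(1/R)$.

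**3. Its energy.** Insert the state in Eq. (A3).

- The factor $\tau$ changes the result by $O(\varepsilon^{3/2}R^4)$.
- The remainder in Eq. (A3) is $O(\varepsilon R^{3/2})$.
- The term $\int Pw^2$ is $O(\varepsilon^2R^2)$, because $w$ is supported in $|z|\le t$.
- The ball $z<0$ has volume $V+O(R)$. Inside it,
$$\frac{q^2}{2\varepsilon}-hq=\frac{\varepsilon\kappa^4}2\Big(\sigma M-\frac x2\Big)^2-\frac{\varepsilon h^2}2 .$$
Replacing $\sigma$ by 1 costs $O(\varepsilon R)$.

Equation (B1) now gives

$$\mathcal F=4\pi R^2\varepsilon\kappa^3\mathcal J[f]+o(\varepsilon R^2).$$

Taking the infimum over $f$ proves the upper bound.

## APPENDIX C: LOWER BOUND AND STRUCTURE

Take any sequence $\varepsilon\to0$ and states with $E[\chi]\le E(Q)+O(\varepsilon R^2)$. Here either $s\le1$ is fixed, or $Q\ge Q_0$ is arbitrary. Appendix B gives $\mathcal F\le C\varepsilon R^2$, and also $E[\chi]\le E_0(\tilde N)+o(1)$.

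**1. The state is close to the balanced droplet.** Since

$$U\ge-C\rho\chi_2^2+c\rho^{5/2}\ge-C'\chi_2^2,$$

both $\|\nabla\chi\|$ and $\|q\|^2/\varepsilon$ are bounded. So Eq. (A2) applies, and $\|v\|_4\le C\varepsilon^{1/4}$.

Put $t=\varepsilon^{1/8}$ and $\tilde u=(u-t)_+$. From $u=\chi_2/\sqrt{p_2}+\sqrt\lambda v$,

$$\|\tilde u\|\le\sqrt{\tilde N}+C\|v\|_4^2/t=\sqrt{\tilde N}+o(1),$$

$$\|u-\tilde u\|_4\le(t^2\tilde N)^{1/4}+C\|v\|_4=o(1).$$

By the $L^6$ bound, $u-\tilde u\to0$ in $L^5$ as well. Equation (A2) then gives

$$E_0(\tilde N)+o(1)\ge E_P[\tilde u]+\tfrac12\|\nabla(u-\tilde u)\|^2+\tfrac12\|\nabla v\|^2 .$$

The function $E_0$ is continuous and strictly decreasing at $\tilde N$. Hence $\tilde u$ is a minimising sequence, and the last two terms vanish. After a translation, $\|\nabla D\|+\|D\|_4\to0$.

The norm of $\chi_2$ equals that of its weak limit $\sqrt{p_2}\phi_0$, so also $\|D_2\|\to0$. By the implicit function theorem, a further $o(1)$ translation makes $\langle\partial_j\phi_0,w\rangle=0$.

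**2. A quantitative bound.** Rewrite Eq. (A3) as

$$\mathcal F=Y+\int Pw^2-\Lambda+O(\|\nabla D\|^3+\|q\|),\qquad\Lambda=2h\sqrt\lambda\int_{r>R}\phi_0v ,$$

where

$$Y=\frac{\|\nabla D\|^2}2+\int_{r<R}\Big[\frac{\kappa^2|D|^2}2+\frac{(q-\varepsilon h)^2}{2\varepsilon}\Big]+\int_{r>R}\Big[\Big(\frac{\kappa^2}2-h\Big)D_1^2+\Big(\frac{\kappa^2}2+\lambda h\Big)D_2^2+\frac{q^2}{2\varepsilon}\Big].$$

Every term of $Y$ is non-negative. Step 1 gives $\|\nabla D\|^3=o(Y)$. In addition,

$$\|q\|\le\sqrt{2\varepsilon Y}+\varepsilon h\sqrt V\le Y/R+C\varepsilon R^{3/2},$$

$$|\Lambda|\le C\|\phi_0\|_{L^{4/3}(r>R)}\,\|q\|_{L^2(r>R)}^{1/2}\le C(\varepsilon R^2)^{3/4}Y^{1/4}.$$

Choose smooth cutoffs with $\zeta^2+\bar\zeta^2=1$ and gradients $O(1/R)$, such that $\zeta=1$ for $r<R/3$ and $\zeta=0$ for $r>2R/3$. The IMS localisation formula [19] gives

$$\frac{\|\nabla w\|^2}2+\frac{\kappa^2}2\int_{r<R}w^2+\int Pw^2=\langle\zeta w,H\zeta w\rangle+\frac{\|\nabla(\bar\zeta w)\|^2}2+\frac{\kappa^2}2\int_{r<R}\bar\zeta^2w^2+o(Y).$$

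The $o(Y)$ contains the localisation error $O(R^{-2})\int_{r<R}w^2$. It also contains $\int P\bar\zeta^2w^2$, which is at most $C\|P\|_{L^{3/2}(r>R/3)}\|\nabla w\|^2$.

To apply Eq. (A1), the overlaps of $\zeta w$ must be bounded. The constraint on $\chi_2$ gives

$$2\sqrt{p_2}\,\langle\phi_0,D_2\rangle=-\|D_2\|^2=o(\sqrt Y).$$

Also $|\langle\phi_0,v\rangle|\le C\|q\|^{1/2}$. Replacing $w$ by $\zeta w$ changes each overlap by $o(\|\nabla w\|)$. Therefore

$$\langle\zeta w,H\zeta w\rangle\ge c\|\zeta w\|^2_{H^1}-o(Y)-C\|q\| .$$

Let $Y'$ be $Y$ with the terms $\frac12\|\nabla w\|^2+\frac12\kappa^2\int_{r<R}w^2$ replaced by

$$c\|\zeta w\|_{H^1}^2+\tfrac12\|\nabla(\bar\zeta w)\|^2+\tfrac12\kappa^2\int_{r<R}\bar\zeta^2w^2 .$$

The estimates above combine to give

$$\mathcal F\ge Y'-\Lambda-o(Y)-C\varepsilon R^{3/2}.\tag{C1}$$

Since $w=\zeta(\zeta w)+\bar\zeta(\bar\zeta w)$, one has $Y'\ge c'Y$. Together with $\mathcal F\le C\varepsilon R^2$ and the bound on $\Lambda$, this yields

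$$Y\le C\varepsilon R^2,$$

which proves Eq. (6).

**3. Reduction to the edge problem.** The error in Eq. (C1) is now $o(\varepsilon R^2)$. In $Y'$, keep only the region $r>2R/3$, where its integrand coincides with that of $Y$, and discard the angular derivatives.

Along each ray from the origin, set

$$z=\kappa(r-R),\qquad D=\kappa\sqrt\varepsilon\,d,\qquad b_\varepsilon(z)=\phi_0(r)/\phi_0(R).$$

Then

$$Y'-\Lambda\ge4\pi R^2\varepsilon\kappa^3J_\varepsilon .$$

Here $J_\varepsilon$ is the infimum, over $f=b_\varepsilon\mathbf e+d$ with $f_i\geq0$, of the edge functional on $z>-\kappa R/3$ with weight $(1+z/\kappa R)^2$.

By Eq. (4), $b_\varepsilon\to e^{-z}$ locally uniformly, and $b_\varepsilon\le Ce^{-z}$ for $z>0$. By Eq. (A4), the weighted integrand is bounded below by the integrable function $-C(1+z)^2e^{-4z/3}\mathbb 1_{z>0}$.

Along a sequence with $J_\varepsilon$ bounded, near-minimisers have $d'$ bounded in $L^2_{\rm loc}$ and $d$ bounded in $L^2(-1,0)$. A subsequence therefore converges weakly in $H^1_{\rm loc}$ and locally uniformly, and its limit satisfies $f_i\geq0$. Weak lower semicontinuity and Fatou's lemma give $\liminf J_\varepsilon\ge J(x)$. This completes the proof of Eq. (5).

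**4. The balanced energy.** The locked trial state gives $E(0)\le E_0(\tilde N)$. Conversely, comparing $U$ with its locked value at the same $\rho$ gives, for states of bounded energy,

$$E[\chi]\ge E_P[|\chi|]-C\|q\|+\frac{\|q\|^2}{2\varepsilon}\ge E_0(\tilde N)-C\varepsilon .$$

**5. The chemical potential.** A stationary state obeys

$$-\tfrac12\nabla^2\chi_1+\Big(\frac{\partial U}{\partial(\chi_1^2)}+\frac q\varepsilon\Big)\chi_1=\mu_1\chi_1 .$$

Test this equation against $g/\phi_0$. Here $g\geq0$ is a smooth bump of unit integral, supported in $R/3<r<2R/3$, with $g,|\nabla g|=O(R^{-3})$.

On this shell,

$$\varepsilon^{1/3+o(1)}\le\phi_0\le\varepsilon^{1/6+o(1)}.$$

Step 2 gives $\|D\|_{H^1(r<R)}\le C\sqrt\varepsilon R$ and $\|q/\varepsilon\|\le CR^{3/2}$. All terms containing $D_1$ or $U$ are therefore $O(\varepsilon^{1/7})$. Using the equation for $\phi_0$,

$$\mu_1=-\frac{\kappa^2}2+\int\frac{gq}\varepsilon+O(\varepsilon^{1/7}).$$

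By Eq. (6) and the Cauchy–Schwarz inequality, the integral equals $h+O(R^{-1/2})$. This proves Eq. (7). ∎

## APPENDIX D: THE EDGE FUNCTION

With $y=2\sqrt\lambda\,e^{-z}$, the excess density is $M=yd_\perp+d_1^2-\lambda d_2^2$. The function

$$\hat v=\tfrac12\big[1/y-K_1(y)\big]$$

decays as $z\to\pm\infty$. Since $d^2/dz^2=(y\,d/dy)^2$, Bessel's equation gives

$$-\hat v''+\hat v+y^2\hat v=y/2 .\tag{D1}$$

Also, using $K_1=-K_0'$ and $K_0(a)=-\ln(a/2)-\gamma_E+o(1)$,

$$\ell_0:=\int\big[1-yK_1(y)-\mathbb 1_{z<0}\big]dz=\lim_{a\to0}\Big[\ln\frac{2\sqrt\lambda}a-K_0(a)\Big]=\gamma_E+\tfrac12\ln\lambda .$$

**Lower bound on $\ell$.** Take $d=x\hat v\,\mathbf e_\perp$. Equation (D1) gives

$$\mathcal J=-\frac{x^2\ell_0}8+(1-\lambda)\,O(x^3).$$

This profile may have a negative component at large $z$. Replacing each $f_i$ by $|f_i|$ leaves $\mathcal J$ unchanged, because

$$\tfrac12(|d'|^2+|d|^2)=\tfrac12(|f'|^2+|f|^2)+(e^{-z}f\cdot\mathbf e)'+e^{-2z}.\tag{D2}$$

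Hence $\ell\ge\ell_0-O(x)$, and $\ell\ge\ell_0$ when $\lambda=1$.

**Upper bound for small $x$.** For any function $\Phi(z)$,

$$\tfrac12(M^2-xM)\ge-\Phi M-\tfrac12(x/2-\Phi)^2 .\tag{D3}$$

Choose $\Phi=\frac x2yK_1(y)$, which lies in $[0,x/2]$ and satisfies $y\Phi=x(-\hat v''+\hat v)$. Since $M\le yd_\perp+|d|^2$,

$$\mathcal J\ge\int\Big[\frac{1-x}2\big(d_\perp'^2+d_\perp^2\big)-y\Phi d_\perp-\frac12\Big(\frac x2-\Phi\Big)^2+\frac{x^2}8\mathbb 1_{z<0}\Big]dz .$$

The right side is smallest at $d_\perp=x\hat v/(1-x)$, where it equals

$$-\frac{x^2\ell_0}8-\frac{x^3}{2(1-x)}\int(\hat v'^2+\hat v^2)\,dz .$$

Thus $\ell\le\ell_0+O(x)$.

**Upper bound at $x=\lambda=1$.** Choose $\Phi=\frac12\mathbb 1_{z>z_0}$ in Eq. (D3). The two components then decouple, with decay constants $k_1=0$ and $k_2=\sqrt2$ for $z>z_0$.

Put $B=e^{-z_0}/\sqrt2$ and $F_i=f_i(z_0)$. By Eq. (D2), component $i$ contributes at least

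$$\tfrac12(F_i-B)^2+\tfrac12k_iF_i^2-BF_i+\tfrac12B^2\ge-B^2\,\frac{1-k_i}{1+k_i}.$$

Summing the contributions gives

$$J(1)\ge-(\sqrt2-1)e^{-2z_0}-z_0/8 .$$

The choice $e^{2z_0}=16(\sqrt2-1)$ gives the stated bound. ∎

## APPENDIX E: LARGE DROPLETS

For the symmetric mixture, put $\phi=|\chi|$ and $\sin\theta=q/\phi^2$. Then exactly

$$E[\chi]=E_P[\phi]+\int\Big[\frac{\phi^2|\nabla\theta|^2}8+\frac{1+3\varepsilon}{2\varepsilon}q^2\Big],\qquad\int\phi^2=\tilde N+Q ,\tag{E1}$$

where $Q=o(\tilde N)$. The identity

$$E_P[\phi]+\tfrac12\int\phi^2=\tfrac12\int\big[|\nabla\phi|^2+\phi^2(1-\phi)^2(1+2\phi)\big]$$

and a flat-top trial function give $E_0(\tilde N)/\tilde N\to-\frac12$. Dilation shows that $E_0$ is concave. Its slopes are therefore at least $-\frac12$, and tend to $-\frac12$.

The same identity applies to any $\phi$ of squared norm $\tilde N+o(\tilde N)$ with $E_P\le-\tilde N/2+o(\tilde N)$. It shows that, for each fixed $t\in(0,1)$,

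$$|\{\phi>t\}|=\tilde N+o(\tilde N),\qquad\int_{\phi\le t}\phi^2=o(\tilde N).\tag{E2}$$

Fix a small $\vartheta>0$.

**Upper bound.** By monotonicity, take $s\le1$. Let $\phi$ minimise $E_P$ at squared norm $\tilde N+Q$. It solves

$$\nabla^2\phi=(\kappa'^2-6\phi^2+5\phi^3)\phi,\qquad\kappa'<1.$$

The maximum principle gives $\phi\le6/5$, and hence $\nabla^2\phi\le\phi$. Harnack's inequality and the interior gradient estimate give $|\nabla\phi|\le C\phi$.

By Eq. (E2), $\phi\ge\frac12$ at $r_0=(1-\vartheta)R_d$. For $r\geq r_0$, comparison gives $\phi\geq(r_0/2r)e^{-(r-r_0)}$. Therefore

$$\phi^2\ge c\,\varepsilon^{1-\vartheta}/L^2\qquad\text{for }r\le(1-\vartheta)R_* .$$

Let $q$ be constant on this ball, falling to zero over its outermost unit shell, with $\int q=Q$. Then $q=O(\varepsilon)\ll\phi^2$, and the $\theta$ term in Eq. (E1) is $O(\varepsilon^{1+\vartheta}L^2V_*)$. Hence

$$E(Q)\le E_0(\tilde N)-\frac Q2+\frac{Q^2}{2\varepsilon(1-\vartheta)^3V_*}+o(\varepsilon V_*).$$

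Letting $\vartheta\to0$ gives the upper bound.

**Lower bound.** Take a state with $E[\chi]\le E_0(\tilde N)+\varepsilon$. Let $\phi^*$ be the symmetric decreasing rearrangement of $\phi$, which does not increase $E_P$. Define

$$X=E_P[\phi^*]-E_0(\tilde N+Q),\qquad\psi(r)=r\phi^*(r),\qquad T(r)=4\pi\int_r^\infty\psi^2 .$$

Then $0\le X\le Q/2+\varepsilon=O(\varepsilon V_*)$.

Choose $k<1$ close to 1, and $t$ with $3t^2<1-k^2$. By Eq. (E2), $\phi^*\le t$ and $T=o(\tilde N)$ for $r\ge r_1=(1+\vartheta)R_d$.

For such $r$, replace $\psi(r')$ on $r'>r$ by $\psi(r)e^{-(r'-r)}$. The squared norm changes by $2\pi\psi(r)^2-T(r)$. The functional $E_P$ falls by at least

$$2\pi\int_r^\infty\psi'^2-\pi\psi(r)^2-\tfrac32t^2T(r).$$

By the slope bounds, the modified function has energy at least

$$E_0(\tilde N+Q)+[\tfrac12-o(1)]T(r)-\pi\psi(r)^2 .$$

Combining these statements gives

$$X\ge2\pi\int_r^\infty(\psi'^2+k^2\psi^2)-2\pi\psi(r)^2 .\tag{E3}$$

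Equivalently,

$$\int_r^\infty(\psi'+k\psi)^2\le\frac X{2\pi}+(1-k)\psi(r)^2 .$$

Integrating $(e^{kr}\psi)'$ over a unit interval and using the Cauchy–Schwarz inequality gives

$$\psi(r+1)\le\Big[e^{-k}+\sqrt{\tfrac{1-k}{2k}}\Big]\psi(r)+C\sqrt X .$$

For $k$ close enough to 1, the bracket is at most $e^{-1/(1+\vartheta)}$. Iterate $\lceil(1+\vartheta)L/2\rceil$ times from $r_1$. This reaches a radius $r_2\le(1+\vartheta)R_*+1$ with

$$\psi(r_2)^2\le C(\varepsilon R_d^2+X)=O(\varepsilon V_*).$$

Equation (E3) then gives $T(r_2)=O(\varepsilon V_*)$. Since $R_*\to\infty$, some $r_3\in[r_2,r_2+\vartheta R_*]$ has $\psi(r_3)^2=o(\varepsilon V_*)$. Applying Eq. (E3) at $r_3$ gives

$$X\ge\tfrac12k^2T(r_3)-o(\varepsilon V_*).$$

Let $S$ be a set of volume $4\pi r_3^3/3$ on which $\phi$ is largest. Since $|q|\le\phi^2$, one has $\int_Sq\ge Q-T(r_3)$. With $h=k^2x/2$,

$$\int\frac{q^2}{2\varepsilon}\ge h\,[Q-T(r_3)]-\tfrac12\varepsilon h^2|S| .$$

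In Eq. (E1), the terms in $T(r_3)$ have the non-negative total coefficient $k^2/2-h$. Therefore

$$E[\chi]\ge E_0(\tilde N)-\Big(\frac12-h\Big)Q-\frac{\varepsilon h^2}2(1+2\vartheta)^3V_*-o(\varepsilon V_*).$$

Letting $k\to1$ and then $\vartheta\to0$ proves Theorem 3. ∎

## REFERENCES

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] T. D. Lee, K. Huang, and C. N. Yang, Phys. Rev. **106**, 1135 (1957).

[3] C. R. Cabrera *et al.*, Science **359**, 301 (2018).

[4] G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).

[5] C. D'Errico *et al.*, Phys. Rev. Research **1**, 033155 (2019).

[6] T. A. Flynn, L. Parisi, T. P. Billam, and N. G. Parker, *Quantum droplets in imbalanced atomic mixtures*, arXiv:2209.04318.

[7] C. Staudinger, F. Mazzanti, and R. E. Zillich, *Self-bound Bose mixtures*, arXiv:1805.06200.

[8] P. Zin, M. Pylak, and M. Gajda, *Revisiting a stability problem of two-component droplets*, arXiv:2007.11817.

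[9] L. He, H. Li, W. Yi, and Z.-Q. Yu, *Quantum criticality of liquid-gas transition in a binary Bose mixture*, arXiv:2209.13559.

[10] H. Hu, J. Wang, H. Pu, and X.-J. Liu, *Breakdown of the single-mode description of ultradilute quantum droplets in binary Bose mixtures*, arXiv:2410.16559.

[11] T. A. Flynn *et al.*, *Trapped imbalanced quantum droplets*, arXiv:2309.04300.

[12] J. C. Pelayo, G. A. Bougas, T. Fogarty, Th. Busch, and S. I. Mistakidis, *Droplet-gas phases and their dynamical formation in particle imbalanced mixtures*, arXiv:2506.09314.

[13] T. Mithun *et al.*, Symmetry **12**, 174 (2020).

[14] M. N. Tengstrand and S. M. Reimann, Phys. Rev. A **105**, 033319 (2022).

[15] M. Lewin and S. Rota Nodari, *The double-power nonlinear Schrödinger equation and its generalizations: uniqueness, non-degeneracy and applications*, arXiv:2006.02809.

[16] K. Chen, N. V. Prokof'ev, and B. V. Svistunov, *Trapping collapse*, arXiv:1802.00846.

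[17] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 and 223 (1984).

[18] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[19] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987).
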